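\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SPCT}{\mathrm{SPCT}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfSsa}{\mathbf{S}^\sigma_\alpha}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\sP}{\#\mathrm{P}}

\title[Counting indecomposable summands]{The number of indecomposable summands of the $0$-Hecke modules on standard permuted composition tableaux}
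\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kim, Nam, and Oh determined when the $H_n(0)$-module $\bfSsa$ of Tewari and van Willigenburg is indecomposable. We determine the number of its indecomposable summands for every shape $\alpha$ and every type $\sigma$. First, we show that this number is an explicit polynomial in the parts of $\alpha$ once their relative order is fixed, and that its growth is governed by reduced words. Second, we arrange the summands in a tree rooted at the canonical submodule, which gives an efficient test for having at most $r$ summands. Finally, we prove a sharp dichotomy: the number of summands is computable in polynomial time for shapes with at most two columns, and is $\sP$-complete for rectangles of every fixed width $k\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

The $0$-Hecke algebra $H_n(0)$ is the specialization at $q=0$ of the Hecke algebra of the symmetric group $\SG_n$. Its simple and projective modules were described by Norton~\cite{79Norton}, and the quasisymmetric characteristic of~\cite{96DKLT} records the composition factors of an $H_n(0)$-module as a quasisymmetric function. Since $H_n(0)$ is not semisimple for $n\ge3$, the characteristic does not tell how a module splits into indecomposable summands.

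Tewari and van Willigenburg~\cite{15TW} attached to each composition $\alpha$ of $n$ a module $\bfS_\alpha$ whose characteristic is the quasisymmetric Schur function of~\cite{11HLMW}. In~\cite{19TW} they placed it in a family $\bfSsa$ indexed by the permutations $\sigma$ of the rows of $\alpha$, with $\bfS_\alpha=\bfS^{\id}_\alpha$. A basis of $\bfSsa$ is given by the standard permuted composition tableaux of shape $\alpha$ and type $\sigma$. Grouping the tableaux by the relative order of the entries in each column gives a decomposition
\[
\bfSsa=\bigoplus_{E\in\calE^\sigma(\alpha)}\bfS^\sigma_{\alpha,E}.
\]
Every summand is indecomposable, by K\"onig~\cite{19Konig} for $\sigma=\id$ and by Choi, Kim, Nam, and Oh~\cite{21CKNO} in general. Thus
\[
N^\sigma(\alpha):=|\calE^\sigma(\alpha)|
\]
is the number of indecomposable summands of $\bfSsa$. Their projective covers were found in~\cite{21CKNO,22CKNO}.

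The classification theorem of Choi, Kim, Nam, and Oh \cite[Theorem 3.12]{21CKNO}, which extends \cite[Theorem 7.6]{15TW}, says that $N^\sigma(\alpha)=1$ exactly when $\alpha$ is \emph{$\sigma$-simple}. For the shape $(2^\ell)$, Tewari and van Willigenburg~\cite{19TW} identified the classes with the allowable pairs of Atkinson and Thiyagarajah~\cite{93AT}, so that $\sum_\sigma N^\sigma((2^\ell))=(\ell+1)^{\ell-1}$. We know of no earlier count for general shapes. The aim of this paper is to determine $N^\sigma(\alpha)$ in all cases, and to find out how far it can be computed efficiently.

Our first objective is a formula. Let $\omega$ be the permutation that records the relative order of the parts of $\alpha$. We construct a polynomial $P_{\sigma,\omega}$, a sum of binomial determinants, such that
\[
N^\sigma(\alpha)=P_{\sigma,\omega}(\alpha_1,\ldots,\alpha_\ell).
\]
If $\bfSsa\ne0$, its degree is the length $d$ of $\omega\sigma^{-1}$, and
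\[
N^\sigma((\alpha_1+k,\ldots,\alpha_\ell+k))\sim \red(\omega\sigma^{-1})\,\frac{k^d}{d!}\qquad(k\to\infty),
\]
where $\red(w)$ is the number of reduced words of $w$ (Theorem~\ref{thm: formula}).

Our second objective is to extend the classification theorem from one summand to any prescribed number of summands. We make $\calE^\sigma(\alpha)$ into a tree rooted at the canonical class. This lets us decide whether $N^\sigma(\alpha)\le r$, and list the summands if so, in time $r\,n^{O(1)}$ (Theorem~\ref{thm: tree}). The children of the root are counted in closed form, which gives a lower bound for $N^\sigma(\alpha)$ that also detects indecomposability (Corollary~\ref{cor: lower bound}).

Our final objective, and the main result, is to locate the point at which $N^\sigma(\alpha)$ becomes hard to compute. We prove the following (Theorem~\ref{thm: dichotomy}).
\begin{itemize}
\item If all parts of $\alpha$ are at most $2$, then $N^\sigma(\alpha)$ is computable in polynomial time.
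\item For every fixed $k\ge3$, computing $N^\sigma((k^\ell))$ from $\sigma\in\SG_\ell$ is $\sP$-complete.
\end{itemize}
So, unless $\mathrm{FP}=\sP$, the criterion of~\cite{21CKNO} has no extension to an efficiently computable formula, even for three columns. The first statement is a slight extension of an algorithm of Atkinson and Beals~\cite{94AB}, which counts the outputs of one priority queue. For the second, we view a tableau as a run of priority queues in series. By polynomial interpolation we cancel all unwanted moves of the queues, and we then program two queues to count Eulerian orientations of a planar graph.

Section~\ref{sec: prelim} collects the definitions and the results that we quote. The formula is proved in Section~\ref{sec: formula}, the tree is built in Section~\ref{sec: tree}, and the dichotomy is proved in Section~\ref{sec: complexity}.

\section{Preliminaries}\label{sec: prelim}

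\subsection{Compositions and permutations}
Throughout, $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a composition of $n$ with largest part $m$, and $\sigma\in\SG_\ell$. The diagram of $\alpha$ consists of the boxes $(i,k)$ with $1\le k\le\alpha_i$, where $i$ is the row and $k$ is the column. We write $L_k:=\{i\mid\alpha_i\ge k\}$.

For $u\in\SG_\ell$, let $\Inv(u):=\{(i,j)\mid i<j,\ u(i)>u(j)\}$. Inclusion of these sets is the left weak order, and the saturated chains from $u$ up to $u'$ correspond to the reduced words of $u'u^{-1}$. Define $\omega=\omega_\alpha\in\SG_\ell$ by
\[
\Inv(\omega)=\{(i,j)\mid i<j,\ \alpha_i\ge\alpha_j\}.
\]
Thus $\omega$ ranks the rows from the shortest to the longest, and of two equal rows the upper one has the larger rank. We say that $\alpha$ is \emph{compatible} with $\sigma$ if $\Inv(\sigma)\subseteq\Inv(\omega)$.

\subsection{Standard permuted composition tableaux and the module $\bfSsa$}
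A \emph{standard permuted composition tableau} (SPCT) of shape $\alpha$ and type $\sigma$ is a bijective filling $\tau$ of the diagram of $\alpha$ with $1,\ldots,n$ such that
\begin{enumerate}[label=(\arabic*)]
\item $\tau_{i,1}<\tau_{j,1}$ if and only if $\sigma(i)<\sigma(j)$;
\item each row decreases from left to right;
\item if $i<j$ and $\tau_{i,k}>\tau_{j,k+1}$, then $i\in L_{k+1}$ and $\tau_{i,k+1}>\tau_{j,k+1}$.
\end{enumerate}
Condition (3) is the \emph{triple condition}. These tableaux form a basis of $\bfSsa$. The generator $\pi_r$ of $H_n(0)$ fixes $\tau$ if $r+1$ is strictly left of $r$. It kills $\tau$ if $r+1$ is in the column of $r$, or in the next column and a lower row. Otherwise it exchanges $r$ and $r+1$.

Two SPCTs are equivalent if in every column their entries have the same relative order. Let $\calE^\sigma(\alpha)$ be the set of classes and $\bfS^\sigma_{\alpha,E}$ the span of a class $E$. An SPCT is a \emph{source tableau} if, whenever $r+1$ is strictly left of $r$, it is in the box immediately to the left of $r$.

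\begin{theorem}\label{thm: quoted}
Let $E\in\calE^\sigma(\alpha)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(\cite[Lemmas 3.6 and 3.7]{19TW})} The space $\bfS^\sigma_{\alpha,E}$ is a submodule, and $E$ contains exactly one source tableau.
\item {\rm(\cite[Theorem 3.1]{21CKNO})} The module $\bfS^\sigma_{\alpha,E}$ is indecomposable.
\end{enumerate}
\end{theorem}

Hence $N^\sigma(\alpha)$ is both the number of source tableaux and, by the Krull--Schmidt theorem, the number of terms in any decomposition of $\bfSsa$ into indecomposables.

\subsection{Counting problems}
Compositions are written in unary, and $\sP$-hardness refers to polynomial-time Turing reductions. An orientation of a graph is \emph{Eulerian} if the indegree equals the outdegree at every vertex. Graphs may have loops and multiple edges.

\begin{theorem}{\rm(\cite[Section 3]{20GW})}\label{thm: GW}
Counting the Eulerian orientations of a planar $4$-regular graph is $\sP$-hard.
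\end{theorem}

\section{The number of indecomposable summands of $\bfSsa$}\label{sec: formula}

In this section we describe the classes without reference to tableaux, and then count them.

\begin{definition}
For $u,u'\in\SG_\ell$, write $u\to u'$ if the following hold.
\begin{enumerate}[label={\bf A\arabic*.}]
\item $\Inv(u)\subseteq\Inv(u')$.
\item There are no $h<i<j$ with $u(h)<u(i)<u(j)$ and $u'(i)<u'(j)<u'(h)$.
\end{enumerate}
Call $u$ \emph{$k$-adapted} if $u(i)=\omega(i)$ for all $i\notin L_k$. An \emph{$(\alpha,\sigma)$-chain} is a sequence
\[
\sigma=w_1\to w_2\to\cdots\to w_{m+1}
\]
in which each $w_k$ is $k$-adapted. In particular, $w_{m+1}=\omega$.
\end{definition}

The pairs $u\to u'$ are the allowable pairs of~\cite{93AT,19TW}, up to conventions. Note that a $k$-adapted permutation takes its smallest values on the rows outside $L_k$.

\begin{lemma}\label{lem: obstruction}
Let $u$ be $k$-adapted and $u'$ be $(k+1)$-adapted. Then $u\to u'$ fails if and only if there are $h,i,j$ such that
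\begin{equation}\label{eq: obstruction}
i<j,\qquad u(h)\le u(i),\qquad u'(i)<u'(j)\le u'(h).
\end{equation}
Every such triple has $h,j\in L_{k+1}$ and $i\in L_k$.
\end{lemma}

\begin{proof}
A solution with $h=j$ is the same as a failure of {\bf A1}, and a failure of {\bf A2} gives a solution. Suppose that {\bf A1} holds and that $(h,i,j)$ is a solution. Then $h\ne i,j$, and {\bf A1} forces $h<i$ and $u(i)<u(j)$. So {\bf A2} fails.

Suppose that a solution has $j\notin L_{k+1}$. Then $i\notin L_{k+1}$ and $\omega(i)<\omega(j)$. Since $i<j$, we get $\alpha_i<\alpha_j\le k$, so $i\notin L_k$. Now $u(h)\le u(i)$ gives $h\notin L_k$, whence $u'(h)=u(h)\le u(i)=u'(i)$, a contradiction. Therefore $j\in L_{k+1}$. It follows in turn that $h\in L_{k+1}$ and $i\in L_k$.
\end{proof}

For a bijective filling $\tau$, let $w_k(\tau)$ be the $k$-adapted permutation that orders $L_k$ as the $k$th column of $\tau$ does. For rectangular shapes, the next proposition and the use of a directed graph in its proof go back to~\cite{19TW}.

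\begin{proposition}\label{prop: chains}
The map $\tau\mapsto(w_1(\tau),\ldots,w_{m+1}(\tau))$ induces a bijection from $\calE^\sigma(\alpha)$ to the set of $(\alpha,\sigma)$-chains.
\end{proposition}

\begin{proof}
Two SPCTs are equivalent exactly when they have the same image. So we fix $k$-adapted permutations $w_k$ with $w_1=\sigma$, and ask whether they come from an SPCT. The conditions on a filling $\tau$ are
\begin{enumerate}[label=(\roman*)]
\item $\tau_{i,k}>\tau_{j,k}$ if $i,j\in L_k$ and $w_k(i)>w_k(j)$;
\item $\tau_{h,k}>\tau_{h,k+1}$ if $h\in L_{k+1}$;
\item $\tau_{j,k+1}>\tau_{i,k}$ if $i<j$, $i\in L_k$, $j\in L_{k+1}$, and $w_{k+1}(i)<w_{k+1}(j)$.
\end{enumerate}
Here (iii) is the contrapositive of the triple condition. For each inequality, draw an arrow from the larger box to the smaller one. A filling exists if and only if there is no directed cycle.

A solution of~\eqref{eq: obstruction} for $(u,u')=(w_k,w_{k+1})$ gives a cycle through $(h,k)$, $(h,k+1)$, $(j,k+1)$, and $(i,k)$. These boxes exist by Lemma~\ref{lem: obstruction}.

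Conversely, take a shortest cycle. It does not lie in one column. Let $k+1$ be its rightmost column. The cycle enters this column from a box $(h,k)$, stays in it up to a box $(j,k+1)$, and leaves to a box $(i,k)$. Thus $i<j$ and $w_{k+1}(i)<w_{k+1}(j)\le w_{k+1}(h)$. If $w_k(h)>w_k(i)$, the arrow from $(h,k)$ to $(i,k)$ would shorten the cycle. So~\eqref{eq: obstruction} holds. Lemma~\ref{lem: obstruction} now completes the proof.
\end{proof}

A \emph{strict chain} from $\sigma$ to $\omega$ is a sequence $\sigma=u_0\to u_1\to\cdots\to u_s=\omega$ of distinct permutations. For $u\ne\omega$, let $j(u)$ be the index $j$ with $u(j)\ne\omega(j)$ for which $\omega(j)$ is smallest. Set
\[
P_{\sigma,\omega}(x_1,\ldots,x_\ell):=\sum_{u_0\to\cdots\to u_s}\det\left[\binom{x_{j(u_{p-1})}+r-p}{r-p+1}\right]_{p,r=1}^{s},
\]
where the sum is over all strict chains from $\sigma$ to $\omega$. A binomial coefficient with negative lower index is $0$, and an empty determinant is $1$.

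\begin{theorem}\label{thm: formula}
Let $\omega=\omega_\alpha$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The module $\bfSsa$ has exactly $P_{\sigma,\omega}(\alpha_1,\ldots,\alpha_\ell)$ indecomposable summands.
\item Let $\alpha$ be compatible with $\sigma$, and put $d:=|\Inv(\omega)|-|\Inv(\sigma)|$. Then $P_{\sigma,\omega}$ has degree $d$. For $k\ge0$, the number $N^\sigma((\alpha_1+k,\ldots,\alpha_\ell+k))$ is a polynomial in $k$ with leading term $\red(\omega\sigma^{-1})k^d/d!$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Deleting repetitions from an $(\alpha,\sigma)$-chain leaves a strict chain $u_0\to\cdots\to u_s$. The original chain is recovered from the indices $1\le t_1<\cdots<t_s\le m$, where $t_p$ is the last $k$ with $w_k=u_{p-1}$. A permutation $u\ne\omega$ is $k$-adapted if and only if $k\le\alpha_{j(u)}$. So the only further conditions on the indices are
\[
t_p\le b_p:=\alpha_{j(u_{p-1})}\qquad(1\le p\le s).
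\]

We claim that $b_1\le\cdots\le b_s$. Suppose that $u_{p-1}$ and $\omega$ have the values $1,\ldots,c$ in the same positions. Then they order in the same way every pair that involves one of these positions. The same is true of $u_p$, which lies between them in the weak order. So $u_p$ also has $1,\ldots,c$ in these positions, and the claim follows.

We count the sequences $(t_p)$ by inclusion--exclusion over the inequalities $t_p<t_{p+1}$ that fail. By the claim, the number of runs $t_p\ge\cdots\ge t_r\ge1$ that respect the upper bounds is $\binom{b_p+r-p}{r-p+1}$. Hence the count is
\[
\sum(-1)^{s-e}\prod_{[p,r]}\binom{b_p+r-p}{r-p+1},
\]
summed over the partitions of $\{1,\ldots,s\}$ into intervals $[p,r]$, where $e$ is the number of intervals. This is the expansion of the stated determinant, whose entries are $1$ on the subdiagonal and $0$ below it.

(b) The determinant of a strict chain has degree at most $s$, and it equals $\binom ks$ at $(k,\ldots,k)$. We have $s\le d$, with equality exactly for the saturated chains of the weak order. Every saturated chain occurs, because a failure of {\bf A2} needs two new inversions. So the homogeneous part of degree $d$ of $P_{\sigma,\omega}$ takes the value $\red(\omega\sigma^{-1})/d!\ne0$ at $(1,\ldots,1)$. Adding $k$ to all parts does not change $\omega$, so (b) follows from (a).
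\end{proof}

\begin{example}
Let $\alpha=(a,b,c)$ be a partition and $\sigma=\id$, so that $\omega=321$. There are six strict chains. Their intermediate terms and contributions are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\text{none}&213&132&231&213,\,312&132,\,231\\ \hline
c&\binom c2&\binom c2&bc-\binom{c+1}2&\binom c3&\binom c3+(b-c)\binom c2
\end{array}
\]
Therefore $\bfS_{(a,b,c)}$ has $c(c+1)(3b-c+1)/6$ indecomposable summands.
\end{example}

Stanley~\cite{84Stanley} proved that the longest element of $\SG_\ell$ has $\binom\ell2!/\prod_{i=1}^{\ell-1}(2i-1)^{\ell-i}$ reduced words. This gives the following special case of Theorem~\ref{thm: formula}.

\begin{corollary}
The number of indecomposable summands of $\bfS_{(k^\ell)}$ is a polynomial in $k$ with leading term $k^{\binom\ell2}/\prod_{i=1}^{\ell-1}(2i-1)^{\ell-i}$.
\end{corollary}

\section{The tree of summands and modules with few summands}\label{sec: tree}

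In this section $\alpha$ is compatible with $\sigma$; otherwise $\bfSsa=0$ by Proposition~\ref{prop: chains}. We identify classes with $(\alpha,\sigma)$-chains. The \emph{idle successor} of a $k$-adapted permutation $u$ is the $(k+1)$-adapted permutation that orders $L_{k+1}$ as $u$ does.

\begin{lemma}\label{lem: idle}
Let $u$ be $k$-adapted with $\Inv(u)\subseteq\Inv(\omega)$, and let $u'$ be its idle successor. Then $u\to u'$ and $\Inv(u')\subseteq\Inv(\omega)$.
\end{lemma}

\begin{proof}
The permutation $u'$ orders the pairs inside $L_{k+1}$ as $u$ does, and all other pairs as $\omega$ does. Hence $\Inv(u)\subseteq\Inv(u')\subseteq\Inv(\omega)$. If $h<i<j$ violated {\bf A2}, then $h,j\in L_{k+1}$ by Lemma~\ref{lem: obstruction}, and $u$ and $u'$ would order $h$ and $j$ differently. This is impossible.
\end{proof}

In particular, there is a chain $C$ all of whose steps are idle. Every column of its tableaux is ordered as in $\sigma$, so $C$ is the canonical class of~\cite{21CKNO}. A \emph{crossing} of a chain is a triple $(i,j,k)$ with $i,j\in L_{k+1}$ and $(i,j)\in\Inv(w_{k+1})\setminus\Inv(w_k)$. The only chain without crossings is $C$.

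Let $E=(w_1,\ldots,w_{m+1})$ be another chain, and let $w_k\to w_{k+1}$ be its last step that is not idle. List $L_{k+1}$ in decreasing order of $w_{k+1}$. Let $i,j$, in this order, be the first two consecutive terms with $w_k(i)<w_k(j)$. Let $w'$ be obtained from $w_{k+1}$ by exchanging its values at $i$ and $j$. The \emph{parent} of $E$ is the sequence $w_1,\ldots,w_k,w'$ continued by idle successors.

\begin{theorem}\label{thm: tree}
\hfill
\begin{enumerate}[label={\rm(\alph*)}]
\item The parent map makes $\calE^\sigma(\alpha)$ a tree rooted at $C$. The depth of a class is its number of crossings, and every class has fewer than $n$ children.
\item Given $\alpha$, $\sigma$, and $r\ge1$, one can decide in time $r\,n^{O(1)}$ whether $\bfSsa$ has at most $r$ indecomposable summands, and list their classes if it does.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By {\bf A1} we have $i<j$. The values $w_{k+1}(i)$ and $w_{k+1}(j)$ are consecutive, so
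\[
\Inv(w_k)\subseteq\Inv(w_{k+1})\setminus\{(i,j)\}=\Inv(w')\subseteq\Inv(\omega).
\]
A triple violating {\bf A2} for $(w_k,w')$ must contain both $i$ and $j$, since $w_k\to w_{k+1}$. As $(i,j)\notin\Inv(w')$, it has the form $h<i<j$ with $w_k(h)<w_k(i)$ and $w'(h)>w'(j)$. Then $h$ precedes $i$ in our list. But $w_k$ decreases along the list up to $i$, a contradiction. Thus $w_k\to w'$, and the parent is an $(\alpha,\sigma)$-chain by Lemma~\ref{lem: idle}. It has one crossing fewer than $E$.

A child is obtained from its parent by choosing $k$, exchanging two consecutive values of $w_{k+1}$ on $L_{k+1}$, and continuing by idle successors. There are fewer than $n$ such choices.

(b) For each choice, we can check in time $n^{O(1)}$ whether it gives a chain with the required parent. Now search the tree from the root, and stop if $r+1$ classes have been found.
\end{proof}

As in~\cite{21CKNO}, call $(i,j)$ a \emph{PACD pair} if $i<j$, $\sigma(i)<\sigma(j)$, and $\alpha_i\ge\alpha_j\ge2$. For such a pair, set
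\[
\mu_{ij}:=\max\bigl(\{1\}\cup\{\alpha_g+\epsilon_g\mid\sigma(i)<\sigma(g)<\sigma(j)\}\bigr),
\]
where $\epsilon_g=1$ if $i<g<j$ and $\epsilon_g=0$ otherwise.

\begin{corollary}\label{cor: lower bound}
We have
\[
N^\sigma(\alpha)\ \ge\ 1+\sum_{\text{PACD pairs }(i,j)}\max(0,\alpha_j-\mu_{ij}),
\]
and $\bfSsa$ is indecomposable if and only if the sum vanishes.
\end{corollary}

\begin{proof}
It suffices to show that the sum counts the children of $C$, that is, the chains with a single crossing $(i,j,k)$. For such a chain, $(i,j)$ is a PACD pair, $1\le k<\alpha_j$, and no $g\in L_{k+1}$ has $\sigma(i)<\sigma(g)<\sigma(j)$. Under these conditions, Lemma~\ref{lem: idle} shows that the chain exists exactly when its $k$th step satisfies {\bf A2}. A violating triple must contain $i$ and $j$. Since $w_{k+1}(i)=w_{k+1}(j)+1$, it has the form $i<g<j$. Such a triple violates {\bf A2} if and only if $\sigma(i)<\sigma(g)<\sigma(j)$ and $\alpha_g=k$. Altogether, the condition on $k$ is $\mu_{ij}\le k<\alpha_j$.
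\end{proof}

By \cite[Theorem 3.12]{21CKNO}, the vanishing of this sum is equivalent to the $\sigma$-simplicity of $\alpha$.

\section{The complexity of counting the summands of $\bfSsa$}\label{sec: complexity}

\subsection{Tableaux and priority queues}
Give row $i$ the \emph{key} $-i$, and read the entries of an SPCT from $n$ down to $1$. On reading $\tau_{i,1}$, put the key of row $i$ into queue $1$. On reading $\tau_{i,c+1}$, move it from queue $c$ to queue $c+1$. This makes sense because rows decrease. The triple condition says precisely that the key being moved is the largest one in its queue. The type is $\sigma$ precisely when the keys enter in the order
\begin{equation}\label{eq: input}
a_1,\ldots,a_\ell,\qquad a_r:=-\sigma^{-1}(\ell+1-r).
\end{equation}

For $\alpha=(2^\ell)$, the following is the algorithm of Atkinson and Beals~\cite{94AB}.

\begin{proposition}\label{prop: two columns}
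If $m\le2$, then $N^\sigma(\alpha)$ is computable in polynomial time.
\end{proposition}

\begin{proof}
Call a key \emph{short} or \emph{long} according as its row has one or two boxes. For a word $w$ of keys, let $t(w)$ be the number of orders in which the long keys can leave queue $1$, when the keys enter in the order $w$ and short keys never leave. Then $N^\sigma(\alpha)=t(a_1\cdots a_\ell)$, and $t=1$ on the empty word.

Write $w=x\,a\,x'$, where $a$ is the least key. If $a$ is short, then $t(w)=t(xx')$. If $a$ is long, it leaves only when it is alone in the queue. Hence $t(w)=\sum t(xy)\,t(z)$, summed over the factorizations $x'=yz$ such that $xy$ has no short key. Different factorizations put $a$ in different positions of the output, so nothing is counted twice. Each word in this recursion arises from a factor of $a_1\cdots a_\ell$ by deleting the keys below some threshold. There are $O(\ell^3)$ such words.
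\end{proof}

From now on, fix $k\ge3$, let $\alpha=(k^\ell)$, and put $q:=k-1$. We discard the keys that reach queue $k$, and we allow all rational numbers as keys. A \emph{state} is a tuple $(A_1,\ldots,A_q)$ of disjoint finite sets of keys. We set $A_{q+1}:=\emptyset$ and $\max\emptyset:=-\infty$. We use the following linear operators on the span of the states. \emph{Products of operators are applied from left to right.}
\begin{itemize}
\item $I_a$ adds a new key $a$ to $A_1$.
\item $X_j$ moves $\max A_j$ to $A_{j+1}$, or discards it if $j=q$. It gives $0$ if $A_j=\emptyset$.
\item $\Pi_c$ fixes the states whose keys are all less than $c$, and kills the others.
\end{itemize}
Starting from $\xi_{q+1}:=1$, define for $j=q,\ldots,1$
\[
\tX_j:=\begin{cases}X_j\,\xi_{j+1}&\text{if }\max A_j>\max A_{j+1},\\ X_j&\text{otherwise,}\end{cases}
\qquad
\xi_j:=\sum_{r\ge0}\tX_j^{\,r}=(1-\tX_j)^{-1}.
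\]
The cases refer to the state to which the operator is applied, and the sum is finite on each state. Finally, set
\[
\xi:=\xi_1,\quad \eta:=\xi_q\cdots\xi_2,\quad G:=\eta\xi,\quad
T_a:=\begin{cases}I_a\,\xi&\text{if }a>\max A_1,\\ I_a&\text{otherwise.}\end{cases}
\]
The operator $\eta$ does not involve $A_1$, so it commutes with $I_a$. The \emph{value} of an operator is the coefficient of the empty state in the image of the empty state.

\begin{lemma}\label{lem: value}
With the keys~\eqref{eq: input}, the value of $T_{a_1}\cdots T_{a_\ell}$ is $N^\sigma((k^\ell))$.
\end{lemma}

\begin{proof}
The SPCTs correspond to the words in $I_{a_1},\ldots,I_{a_\ell}$, used once each and in this order, and in $X_1,\ldots,X_q$, that take the empty state to itself. Write $X_0$ for any $I_a$. Call a word \emph{greedy} if, whenever $X_i$ is directly followed by $X_j$ with $j>i$, we have $j=i+1$ and both letters act on the same key. The source tableaux correspond to the greedy words.

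We claim that $\xi_j$ acts on any state as the sum of the greedy words in $X_j,\ldots,X_q$ that are empty or begin with $X_j$. Cut such a word before each $X_j$. There is no condition across the cuts. Each piece is $X_j$ followed by a greedy word in $X_{j+1},\ldots,X_q$. That word is empty or begins by applying $X_{j+1}$ to the key just moved, and the latter is possible exactly when this key has become $\max A_{j+1}$. The claim follows by descending induction on $j$. Cutting in the same way before each $I_a$ shows that the value counts source tableaux. Now apply Theorem~\ref{thm: quoted}(a).
\end{proof}

\subsection{Programs}
A \emph{program} is a product of operators, called \emph{instructions}, such that the keys it inserts are distinct, and every key inserted after an instruction $\Pi_c$ is less than $c$. Only the relative order of keys and thresholds matters, so they can be encoded by their ranks. A list of instructions is \emph{available} if the value of a program in these instructions can be computed in polynomial time with an oracle for $\sigma\mapsto N^\sigma((k^\ell))$. We will enlarge an available list a bounded number of times.

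At any position of a program we may use \emph{fresh keys}, in the following sense. Let $c$ be the least threshold of the earlier instructions $\Pi_c$, or $\infty$ if there is none. Choose $c'<c$ larger than all keys of the program that are less than $c$. The fresh keys are taken in $(c',c)$, and we write $\Pi$ for $\Pi_{c'}$. All keys that are present at this position, or are inserted later, are less than $c'$. So we still have a program after inserting a block that uses fresh keys and ends with $\Pi$. The factor $\Pi$ keeps exactly the terms in which all fresh keys have been discarded. Below, the letter $h$, with or without decorations, denotes a fresh key, and identities involving fresh keys are asserted on states whose keys are less than $c'$.

\begin{lemma}\label{lem: flush}
The instructions $T_a$ and $\Pi_c$ are available. Moreover,
\begin{equation}\label{eq: flush}
I_h\tX_1\Pi=\eta,\qquad I_{h_1}\cdots I_{h_r}\,\xi\,\Pi=\eta^r\xi.
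\end{equation}
\end{lemma}

\begin{proof}
In the expansion of a product of operators $T_a$, the letter $X_j$ occurs only inside a factor $\xi_j$. Such a factor begins only when a key enters $A_j$ as its largest element.

Suppose that a key $\ge c$ is present at the position of an instruction $\Pi_c$, and let $j$ be the least index for which $A_j$ contains such a key. All keys that enter $A_j$ later are less than $c$. So no further factor $\xi_j$ begins, and $A_j$ is never emptied. Thus deleting all instructions $\Pi_c$ does not change the value. The first assertion now follows from Lemma~\ref{lem: value}.

In $I_h\tX_1$, the key $h$ is the largest in every queue it enters, and no larger key follows it. So it is discarded only if it passes through all the queues at once. Since $\xi_j=1+\tX_j\xi_j$, what then remains to be applied is $\xi_q\cdots\xi_2=\eta$. This proves the first identity. For the second, write $\xi=1+\tX_1\xi$, apply the same argument to the largest $h_i$, and use induction on $r$.
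\end{proof}

The next lemma uses polynomial interpolation, a method due to Valiant~\cite{79Valiant}. It amounts to inserting a block of $-1$ rows. A related device, with block sizes taken modulo a prime, was used by Dittmer and Pak~\cite{18DP} for intervals of the weak order.

\begin{lemma}\label{lem: inverses}
The instructions $T_a$, $\Pi_c$, $G^{\pm1}$, $\eta^{\pm1}$, $\xi^{-1}$, and $I_a$ are available.
\end{lemma}

\begin{proof}
Suppose that $U\in\{G,\eta\}$ is on an available list. We show that $U^{-1}$ can be added. Every term of $U-1$ makes at least one move, and a state with at most $L$ keys admits at most $qL$ moves. On such states,
\[
U^b=\sum_{r=0}^{qL}\binom br(U-1)^r\qquad\text{for all }b\in\mathbb Z.
\]
Take a program with $L$ keys and $s$ occurrences of $U^{-1}$, and replace each of them by $U^b$. The value is a polynomial in $b$ of degree at most $qLs$. We compute it at $b=0,1,\ldots,qLs$, interpolate, and evaluate at $b=-1$.

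By~\eqref{eq: flush} we have $T_h\Pi=G$. So $G$, and then $G^{-1}$, can be added to the list of Lemma~\ref{lem: flush}.

Next take fresh keys $h'<h<h''$. We have $T_hG^{-1}=I_h\eta^{-1}=\eta^{-1}I_h$. After this, $T_{h'}$ acts as $I_{h'}$ and $T_{h''}$ acts as $I_{h''}\xi$. By~\eqref{eq: flush},
\[
T_h\,G^{-1}\,T_{h'}\,T_{h''}\,\Pi\,G^{-1}=\eta^{-1}\eta^3\xi\,G^{-1}=\eta.
\]
So $\eta$, and then $\eta^{-1}$ and $\xi^{-1}=G^{-1}\eta$, can be added. Finally,
\[
T_h\,\xi^{-1}\,T_a\,\xi^{-1}\,\Pi\,\eta^{-1}=I_hI_a(1-\tX_1)\,\Pi\,\eta^{-1}=-I_a.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: width}
For $k\ge4$, computing $N^\sigma(((k-1)^\ell))$ reduces to computing $N^\sigma((k^\ell))$.
\end{proposition}

\begin{proof}
Consider the program $I_{a_1}\xi^{-1}\cdots I_{a_\ell}\xi^{-1}$ with the keys~\eqref{eq: input}. In order to empty $A_1$, each of the $\ell$ factors $\xi^{-1}=1-\tX_1$ must contribute $-\tX_1$. When $A_1$ is empty, $I_a\tX_1$ is the operator $T_a$ of the system of queues $A_2,\ldots,A_q$. By Lemma~\ref{lem: value}, the value is $(-1)^\ell N^\sigma(((k-1)^\ell))$. Now apply Lemma~\ref{lem: inverses}.
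\end{proof}

\subsection{Two queues and Eulerian orientations}
In this subsection $k=3$. We write $(A,B)$ for a state and $X,Y$ for $X_1,X_2$. Then $\eta^{-1}=1-Y$ and $G^{-1}=(1-\tX_1)(1-Y)$, that is,
\begin{equation}\label{eq: G inverse}
G^{-1}=\begin{cases}1-X-Y&\text{if }\max A>\max B,\\ (1-X)(1-Y)&\text{otherwise.}\end{cases}
\end{equation}
We need one more operator, which tests the first queue:
\[
R_a:=\begin{cases}I_aX&\text{if }a<\max A,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem: machine}
The instructions $I_a$, $R_a$, $\Pi_c$, $X$, $Y$, and $bX+Y$ are available, where $b$ ranges over positive integers written in unary.
\end{lemma}

\begin{proof}
We first prove that
\begin{align}
I_h\,G^{-1}G^{-1}\,\Pi&=1-X,\label{eq: macro1}\\
I_h\,G^{-1}(1-X)(1-Y)\,\Pi&=2-X-Y,\label{eq: macro2}\\
I_h\,(1-X)\,T_a\,G^{-1}\,\Pi&=I_a-R_a.\label{eq: macro3}
\end{align}
By~\eqref{eq: G inverse}, a single factor $G^{-1}$ cannot discard $h$ if $h$ is in $A$.

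In~\eqref{eq: macro1}, the first factor $G^{-1}$ must therefore contribute $-X$, which puts $h$ in $B$. The second factor is then $(1-X)(1-Y)$, and it must use $-Y$ to discard $h$. This leaves $1-X$.

In~\eqref{eq: macro2} there are two possibilities. Either $G^{-1}$ contributes $1-Y$, and the next two factors move and discard $h$. Or $G^{-1}$ contributes $-X$, the factor $1-X$ acts on the old keys, and $-Y$ discards $h$. The sum is $(1-Y)+(1-X)$.

In~\eqref{eq: macro3}, if $h$ stays in $A$, then $T_a$ acts as $I_a$ and $h$ is not discarded. So $1-X$ contributes $-X$. While $h$ is in $B$, the operator $\tX_1$ acts as $X$, and hence $T_a\xi^{-1}$ acts as $I_a-R_a$. The remaining factor $1-Y$ of $G^{-1}$ must contribute $-Y$.

By Lemma~\ref{lem: inverses} and these identities, the operators
\begin{equation}\label{eq: substitutes}
X-1,\qquad Y-1,\qquad X+Y-2,\qquad R_a-I_a
\end{equation}
can be added to the list. Give a state the weight $2|A|+|B|$. The instructions $I_a$, $R_a$, and $\Pi_c$ change the weight by $2$, $1$, and $0$, and each of $X$, $Y$, and $X+Y$ changes it by $-1$. Take a program in these six instructions. If the total change is not $0$, its value is $0$. Otherwise replace $X$, $Y$, $X+Y$, and $R_a$ by the operators~\eqref{eq: substitutes}. Each added term changes the weight by one more than the instruction it accompanies. So a product that uses an added term ends in positive weight, and the value is unchanged. Hence these six instructions are available.

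Finally,
\[
(I_{h_1}X)\cdots(I_{h_{b-1}}X)\,(X+Y)^b\,\Pi=bX+Y.
\]
Indeed, the fresh keys are the largest keys of $B$, and at least $b-1$ letters $Y$ are needed to discard them. The word $Y^b$ then acts on the old keys as $Y$, and each of the $b$ words with one $X$ acts as $X$.
\end{proof}

\begin{proposition}\label{prop: three columns}
Computing $N^\sigma((3^\ell))$ is $\sP$-hard.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm: GW} and Lemma~\ref{lem: machine}, it suffices to count the Eulerian orientations of a plane $4$-regular graph $\Gamma_0$ using values of programs. We may assume that $\Gamma_0$ is connected. Subdivide each edge once. This gives a bipartite graph $\Gamma$ with $M$ edges, whose vertex classes are the set $V_1$ of old vertices and the set $V_2$ of new vertices. Let $f(x)$ be half the degree of a vertex $x$. Call a set $S$ of edges of $\Gamma$ \emph{balanced} if it contains exactly $f(x)$ edges at each vertex $x$. Selecting the half of each oriented edge that meets its head identifies Eulerian orientations with balanced sets.
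\smallskip

{\it Step 1: Ordering the edges.}
This step is a variant of the two-page layout of planar bipartite graphs~\cite{95FOP}. Choose a spanning tree of $\Gamma_0$, and draw a parallel copy of each of its edges. The copies form a plane tree that meets $\Gamma$ exactly in $V_1$. The boundary of a thin neighborhood of this tree is a simple closed curve that crosses every edge of $\Gamma$ once and separates $V_1$ from $V_2$. Number the edges $1,\ldots,M$ along the curve. For $s=1,2$, the sets of edges at the vertices of $V_s$ then form a noncrossing partition.

Let the \emph{span} $[x]$ be the interval from the first edge at $x$ to the last. Within each $V_s$, any two spans are disjoint or nested, and $[x]$ consists of the edges at the vertices $y\in V_s$ with $[y]\subseteq[x]$. The endpoint of an edge $e$ in $V_s$ is the vertex with the smallest span containing $e$. By induction on the size of the span,
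\begin{equation}\label{eq: balanced}
S\text{ is balanced}\iff |S\cap[x]|=\tfrac12|[x]|\ \text{ for all vertices }x.
\end{equation}

{\it Step 2: The program.}
Assign to the vertices disjoint open intervals of keys, called \emph{zones}. All zones of $V_2$ lie above all zones of $V_1$. In $V_1$, a span that starts later has a higher zone. In $V_2$, a span that ends earlier has a higher zone. In both classes, the inner of two nested spans has the higher zone.

Put $K:=M+1$, and let $b_1,\ldots,b_M$ be positive integers. For $e=1,\ldots,M$ in turn, write the following instructions.
\begin{enumerate}[label=(\roman*)]
\item If $e$ is the first edge at $x\in V_1$: write $I_a$ for $f(x)+K$ keys $a$ in the upper half of the zone of $x$.
\item If $e$ is the first edge at $x\in V_2$: write $I_aX$ for $f(x)$ keys $a$ in the zone of $x$.
\item Write $b_eX+Y$.
\item If $e$ is the last edge at $x\in V_1$: write $R_{c_1}\cdots R_{c_K}X^K$, where $c_1<\cdots<c_K$ are in the lower half of the zone of $x$.
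\item If $e$ is the last edge at $x\in V_2$: write $\Pi_c$, where $c$ is the lower end of the zone of $x$.
\end{enumerate}
At the end write $Y^L$, where $L$ is the number of keys used in the zones of $V_1$. This is a program, because a span of $V_2$ that starts after the end of $[x]$ has a lower zone than $x$. Note that each $I_aX$ in (ii) moves $a$ itself, so no key of $V_2$ stays in $A$.

For a set $S$ of edges, let $W_S$ be the product obtained by replacing (iii) with $X$ for $e\in S$ and with $Y$ for $e\notin S$. It sends the empty state to a single state or to $0$. Let $\mathcal F$ be the family of all $S$ for which the result is the empty state. The value of the program is
\begin{equation}\label{eq: program value}
\sum_{S\in\mathcal F}\ \prod_{e\in S}b_e.
\end{equation}

{\it Step 3: Every balanced set $S$ belongs to $\mathcal F$.}
We claim that the state just before (iii) at the edge $e$ is as follows.
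\begin{itemize}
\item The set $A$ consists, for each $x\in V_1$ with $e\in[x]$, of $K+p$ keys in the upper half of its zone. Here $p$ is the number of edges $e'\ge e$ at $x$ that lie in $S$.
\item The set $B$ consists of keys of $V_1$ and, for each $x\in V_2$ with $e\in[x]$, of $p$ keys in its zone. Here $p$ is the number of edges $e'\ge e$ at $x$ that do not lie in $S$.
\end{itemize}
We use induction on $e$. Since $S$ is balanced, (i) and (ii) insert the right numbers of keys. In each class, the endpoint of $e$ has the highest zone among the spans containing $e$. So (iii) moves a key of the endpoint in $V_1$ if $e\in S$, and discards a key of the endpoint in $V_2$ otherwise. At (iv), exactly $K$ keys of $x$ are left, and they are the largest in $A$. The tests move them to $B$, and $X^K$ then moves $c_1,\ldots,c_K$ to $B$. At (v), no key $\ge c$ is left. This proves the claim. After the last edge, $A$ is empty and $B$ consists of the $L$ keys of $V_1$, so $S\in\mathcal F$.
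\smallskip

{\it Step 4: If $S\in\mathcal F$, then $|S\cap[x]|\le\frac12|[x]|$ for all $x$.}
Let $x\in V_2$. The vertices $y\in V_2$ with $[y]\subseteq[x]$ insert $\frac12|[x]|$ keys. All of them are inserted during $[x]$ and must be discarded before the instruction (v) of $x$. Only the letters $Y$ at the edges of $[x]\setminus S$ can do this. So $|[x]\setminus S|\ge\frac12|[x]|$.

Let $x\in V_1$, with test keys $c_1<\cdots<c_K$, and let $\nu$ be the number of keys in $A$ larger than $c_K$. Before the instruction (i) of $x$ we have $\nu=0$, since spans that start earlier have lower zones. We follow $\nu$ from there up to the instruction (iv) of $x$. Each $y\in V_1$ with $[y]\subseteq[x]$ adds $f(y)+K$ by its instruction (i). As long as $\nu$ is positive, each edge of $S$ subtracts $1$, and each such $y\ne x$ subtracts $K$ by its instruction (iv). Nothing else changes $\nu$. Thus $\nu\ge K-|S|>0$ at all times after the instruction (i) of $x$, and the instruction (iv) of $x$ is reached with
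\[
\nu=K+\tfrac12|[x]|-|S\cap[x]|.
\]
Since the $c_r$ increase, each test $R_{c_r}$ gives $0$ unless $\nu>0$, and it lowers $\nu$ by one. All $K$ tests succeed, so $\nu\ge K$ at the start of (iv), as required.
\smallskip

{\it Step 5: Extracting the balanced sets.}
Let $d_e$ be the number of vertices $x$ with $e\in[x]$. Put $D:=\frac12\sum_x|[x]|$ and
\[
Z(z):=\sum_{S\in\mathcal F}\prod_{e\in S}z^{d_e}=\sum_{S\in\mathcal F}z^{\sum_x|S\cap[x]|}.
\]
By Steps 3 and 4 and~\eqref{eq: balanced}, $Z$ has degree at most $D$, and the coefficient of $z^D$ is the number of balanced sets.

Let $p>D$ be a prime. For $z=0,1,\ldots,D$, choose $1\le b_e\le p$ with $b_e\equiv z^{d_e}\pmod p$. By~\eqref{eq: program value}, the value of the program is congruent to $Z(z)$. Interpolation gives the coefficient of $z^D$ modulo $p$. This coefficient is at most $2^M$, so by the Chinese remainder theorem it is determined by the first $M+1$ primes larger than $D$. These primes are bounded by a polynomial in $M$, and hence so are the sizes of all the programs used.
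\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm: dichotomy}
Consider the problem of computing the number of indecomposable summands of $\bfSsa$ from $\alpha$ and $\sigma$.
\begin{enumerate}[label={\rm(\alph*)}]
\item It is solvable in polynomial time for shapes with at most two columns, and for shapes with a bounded number of rows.
\item It is $\sP$-complete. For every fixed $k\ge3$, it remains $\sP$-complete when restricted to the rectangles $\alpha=(k^\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first case is Proposition~\ref{prop: two columns}. The second follows from Theorem~\ref{thm: formula}(a), since there are finitely many polynomials $P_{\sigma,\omega}$ for bounded $\ell$.

(b) An $(\alpha,\sigma)$-chain has polynomial size and can be recognized in polynomial time. So the problem is in $\sP$ by Proposition~\ref{prop: chains}. Hardness follows from Propositions~\ref{prop: three columns} and~\ref{prop: width} by induction on $k$.
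\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm: dichotomy}(b) encodes the instance in $\sigma$, so it does not cover the restriction to $\sigma=\id$. For that case, take $w\in\SG_\ell$ and $\alpha_i=w(i)$, so that $\omega_\alpha=w$. By Theorem~\ref{thm: formula}(b) and interpolation, counting the summands of the modules $\bfS_\alpha$ is at least as hard as computing $\red(w)$. Dittmer and Pak~\cite{18DP} conjectured that the latter problem is $\sP$-complete. This reduction needs unbounded parts. We do not know whether the problem is $\sP$-hard for $\sigma=\id$ and a fixed number of columns.
\end{remark}

\end{document}
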